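\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{The speed of a random walk on random walks\\ near its critical density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nearest-neighbour walker on $\Z$ is pushed to the left on vacant sites and to the right on sites occupied by a Poisson cloud of lazy random walks of density $\rho$. Its speed $v(\rho)$ changes sign at a critical density $\rho_c$. We prove that $|v(\rho)|\ge|\rho-\rho_c|^{2+o(1)}$ as $\rho\to\rho_c$, for all elliptic jump probabilities and every laziness parameter. The exponent $2$ is the one predicted in the physics literature. We show that it is exact if the critical walker is diffusive, a property that remains open. The proof shows that an extra density $\eps$ can imitate a translation of the whole environment at speed $\eps^{2+o(1)}$.

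\medskip\noindent{\it MSC} 2020. Primary 60K35, 60K37; Secondary 82C22, 82C27.
\end{abstract}

\section{Introduction and main results}\label{s:intro}

{\bf Background.}
A cloud of independent random walks conserves mass, so its density fluctuations survive for a long time and can trap a walker that is carried by it. Hil\'ario, den Hollander, dos Santos, Sidoravicius and Teixeira \cite{HHSST} proved a law of large numbers and a central limit theorem for such a walker at high density. Low densities were treated in \cite{BHSST}. Hil\'ario, Kious and Teixeira \cite{HKT} obtained the law of large numbers at all densities but two. Conchon-Kerjan, Kious and Rodriguez \cite{CKR} showed that the speed is strictly increasing in the density, so that the two exceptional densities coincide. Clouds with a drift are considered in \cite{CP}, and high dimensions in \cite{BV}.

These works single out one critical density, at which the speed changes sign. Near it the walker no longer escapes quickly from the particles that it has met, and slow mixing has its full effect. The behaviour of the speed there is posed as an open problem in \cite{CKR}. For a closely related model, Huveneers \cite{Hu} predicted that, up to logarithms, the speed is quadratic in the bias and the unbiased walker is diffusive. The reason is that a walker with speed $v$ leaves a region of length $\ell$ before the region relaxes only if $\ell>1/v$. On the scale $1/v$ the density fluctuates by $v^{1/2}$, and this is what the bias has to overcome.

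We prove the lower bound in this prediction, with no perturbative assumption.

\medskip\noindent{\bf Model.}
Fix $q\in(0,1)$ and $0<p_\circ<p_\bullet<1$. At time $0$ the sites of $\Z$ carry independent Poisson($\rho$) numbers of particles. The particles move independently in discrete time, with steps $-1,0,1$ of probabilities $\frac{1-q}2,q,\frac{1-q}2$. The walker $X$ starts at $0$. It steps to the right with probability $p_\bullet$ if its current site is occupied and with probability $p_\circ$ if it is vacant, and otherwise it steps to the left. The annealed law is $\P^\rho$. Put
\[
m_n(\rho)=\E^\rho[X_n],\qquad v(\rho)=\liminf_{n\to\infty}m_n(\rho)/n .
\]
The function $v$ is non-decreasing. By \cite{HKT,CKR}, it is the almost sure limit of $X_n/n$ at every density except possibly one. In the nestling case $p_\circ<\frac12<p_\bullet$, it is positive for large $\rho$ \cite{HHSST} and negative for small $\rho$ \cite{BHSST}. In that case we set
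\[
\rho_c=\inf\{\rho>0\colon v(\rho)\ge0\}\in(0,\infty).
\]

\begin{theorem}\label{t:main}
Let $p_\circ<\frac12<p_\bullet$. For every $\kappa>0$ and all sufficiently small $\eps>0$,
\[
v(\rho_c+\eps)\ge\eps^{2+\kappa},\qquad v(\rho_c-\eps)\le-\eps^{2+\kappa}.
\]
\end{theorem}

This follows from a quantitative form of strict monotonicity. Its hypothesis only excludes a density at which $v$ would jump from a negative to a positive value.

\begin{theorem}\label{t:mod}
Let $\rho_0>0$ satisfy $v(\rho_0+)\le0$ or $v(\rho_0-)\ge0$. For every $\kappa>0$ there is a neighbourhood of $\rho_0$ in which
\[
v(\rho')-v(\rho)\ge(\rho'-\rho)^{2+\kappa}\qquad\text{whenever }\rho<\rho'.
\]
\end{theorem}

The last theorem relates the exponent to the critical fluctuations.

\begin{theorem}\label{t:opt}
Let $p_\circ<\frac12<p_\bullet$, and let $\alpha\in(0,1)$ be such that
\begin{equation}\label{e:alpha}
\P^{\rho_c}\Big(\max_{s\le t}|X_s|>t^\alpha\Big)\ \text{decays faster than every power of }t.
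\end{equation}
Then $\alpha\ge\frac12$ and $|v(\rho_c\pm\eps)|\le\eps^{2(1-\alpha)/\alpha+o(1)}$ as $\eps\downarrow0$. In particular, if \eqref{e:alpha} holds for all $\alpha>\frac12$, then $|v(\rho)|=|\rho-\rho_c|^{2+o(1)}$.
\end{theorem}

\noindent{\bf Comments.}

\noindent{\bf 1.} We do not prove \eqref{e:alpha}, nor an unconditional upper bound on $|v|$. Thus only one half of the prediction is established. Theorem~\ref{t:opt} says that any improvement of the exponent $2$ would disprove diffusivity, in the form \eqref{e:alpha}, at $\rho_c$.

\medskip\noindent{\bf 2.} The closest earlier result is the strict monotonicity theorem of \cite{CKR}, which is stated without a rate. Our proof does not use it. Lower bounds on the fluctuations of symmetric walks in other dynamic environments are given in \cite{BHKT}.

\medskip\noindent{\bf 3.} The proof starts from an exact symmetry: moving the walker and all the particles by $2$ increases the final position by $2$. We do this once in every $k^2$ steps. We replace each such translation by a \emph{batch} of rare long jumps of the particles, with the same mean displacement. The total error is at most $k^{-1+o(1)}$ times the derivative of the mean displacement in $\rho$. A cloud with long jumps can in turn be hidden in an ordinary cloud with extra density $k^{-1+o(1)}$. Hence this extra density raises the speed by $ck^{-2}$.

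\medskip\noindent{\bf 4.} Several tools are borrowed. Soft local times come from \cite{PT}, and were applied to this cloud in \cite{HHSST}. Lemma~\ref{l:blocks} is a polynomial version of the finite-range approximations in \cite{CKR,CP}. Comparing two derivatives by modifying pivotal configurations goes back to \cite{AG}; see \cite{DGRS} for a setting with long-range dependence. Dual paths are standard for coalescing walks \cite{TW}. The change of measure behind Theorem~\ref{t:opt} is that of \cite{CCFS}.

\medskip\noindent{\bf Organization of the paper.}
Section~\ref{s:prelim} introduces clouds with long jumps and pivotal paths. Section~\ref{s:interp} proves Theorems~\ref{t:main} and~\ref{t:mod}, using two comparison lemmas proved in Section~\ref{s:surgery} and a coupling constructed in Section~\ref{s:dom}. Section~\ref{s:opt} proves Theorem~\ref{t:opt}. Appendices~\ref{a:kernel} and~\ref{a:blocks} contain heat kernel estimates and the finite-time approximation of the speed.

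\section{Preliminaries}\label{s:prelim}

Densities range over a fixed compact subset of $(0,\infty)$. Constants $c,C$ may depend on this set and on $q,p_\circ,p_\bullet$; constants $C_p$ may also depend on an exponent $p$. We often use the usual monotone coupling: walkers whose starting points have the same parity stay ordered if their starting points and their environments are ordered.

Let $H_\ell$ be the law of the sum of $\ell$ particle steps, and let $\nabla$ be the discrete gradient. We use the standard bounds (see \cite{LL})
\begin{equation}\label{e:heat}
\|H_\ell\|_\infty+\|\nabla H_\ell\|_1\le C\ell^{-1/2},\qquad \|\nabla^2H_\ell\|_1\le C/\ell .
\end{equation}
The next lemma is proved in Appendix~\ref{a:blocks}.

\begin{lemma}\label{l:blocks}
For all large $N$,
\begin{equation}\label{e:blocks}
\frac{m_N(\rho-2N^{-1/10})}N-\frac C{\sqrt N}\le v(\rho)\le\limsup_{M\to\infty}\frac{m_M(\rho)}M\le\frac{m_N(\rho+2N^{-1/10})}N+\frac C{\sqrt N}.
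\end{equation}
If $\rho<\rho'$ and $\delta>0$, then $\P^\rho(X_M>(v(\rho')+\delta)M)$ and $\P^{\rho'}(X_M<(v(\rho)-\delta)M)$ decay faster than every power of $M$.
\end{lemma}

\subsection{Clouds with long jumps}

Let $k$ be a large integer, and put
\[
n=k^{10},\qquad J=n/k^2,\qquad L=20n,\qquad \eps_k=k^{-1}\log^8n .
\]
A quantity is \emph{negligible} if it is $O(n^{-K})$ for every $K$, uniformly in all auxiliary parameters.

Let $b=(b_0,\dots,b_{J-1})\in[0,1]^J$. A \emph{$b$-particle} is a trajectory $w\colon\Z\to\Z/L\Z$ with independent increments. Each increment contains a \emph{short step} of law $H_1$. The increment ending at time $e_j=(j+1)k^2$, $0\le j<J$, also contains, with probability $4b_j/(k+1)$, a \emph{long jump} uniform on $\{1,\dots,k\}$. The mean of this increment is $2b_j$.

Let $\mu_b$ be the measure on trajectories under which $w(0)$ is distributed according to counting measure. The \emph{$b$-cloud} $\omega$ of density $\rho$ is the Poisson process of intensity $\rho\mu_b$, and its law is $\P_{b,\rho}$. Its occupation numbers $\omega_t(y)$ at a fixed time are independent Poisson($\rho$) variables. The walker moves on $\Z$ in the periodic extension of $\omega$, and we put
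\[
F(b,\rho)=\E_{b,\rho}[X_n].
\]
All speeds are at most $1$ when $b=0$, so that $F(0,\rho)=m_n(\rho)$.

\begin{proposition}\label{p:dom}
The $b$-cloud of density $\rho$ can be coupled with the $0$-cloud of density $\rho+\eps_k$ so that, outside a negligible event, the second has at least as many particles as the first at every site and every time in $[0,n]$. In the same sense, the $b$-cloud dominates the $0$-cloud of density $\rho-\eps_k$.
\end{proposition}

For a time interval $I$, the \emph{piece} $w^I$ is the restriction of $w$ to $I$. In the environment $\omega+w^I$, the points $(w(t),t)$, $t\in I$, are also occupied. If $w$ is an independent $b$-particle through $(y,t)$, then the Mecke formula \cite{LP} gives $\rho\,\E[G(\omega+w)]=\E[\omega_t(y)G(\omega)]$. Hence, when $0\le G\le n^C$,
\begin{equation}\label{e:mecke}
\E[G(\omega+w)]\le C\log n\ \E[G(\omega)]+\text{negligible}.
\end{equation}

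\subsection{Pivotal paths}

Fix an environment $\omega$. Let $P_{x,t}(\pm1)$ be the walker's jump probabilities at $(x,t)$, and let $\varphi(x,t)$ be the quenched mean of $X_n$ given $X_t=x$. Define
\[
g(x,t)=\varphi(x+1,t+1)-\varphi(x-1,t+1).
\]
Then $g(x,n-1)=2$, and one step of the Markov property gives
\[
g(x,t)=P_{x+1,t+1}(+1)\,g(x+1,t+1)+P_{x-1,t+1}(-1)\,g(x-1,t+1).
\]
A \emph{path} is a map $\gamma\colon\{0,\dots,n-1\}\to\Z$ with $\gamma(0)=0$ and steps $\pm1$. When convenient, it is extended to be constant outside this interval. For $0\le s<n$ put
\begin{equation}\label{e:W}
W_s(\gamma,\omega)=2\prod_{t<s}P_{\gamma(t),t}\big(\gamma(t+1)-\gamma(t)\big)\prod_{t>s}P_{\gamma(t),t}\big(\gamma(t)-\gamma(t-1)\big),
\end{equation}
where $0\le t<n$ in both products. Iterating the recursion for $g$ yields
\[
\sum_{\gamma\colon\gamma(s)=x}W_s(\gamma,\omega)=P^\omega(X_s=x)\,g(x,s),\qquad \sum_\gamma W_s(\gamma,\omega)\le4n .
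\]
The second product in \eqref{e:W} is a path probability for the \emph{dual chain}, which moves from $(y,t)$ to $(y\mp1,t-1)$ with probability $P_{y,t}(\pm1)$. The map $(x,t)\mapsto(-x,-t)$ turns the dual chain into a walker and preserves the law of the $0$-cloud. The weight $W_s$ does not depend on the environment at time $s$, and changing the state of one space-time point changes it by a bounded factor.

Define
\[
\Pi_s(b,\rho)=\sum_\gamma\E_{b,\rho}[W_s(\gamma,\omega)],\qquad
R_s(b,\rho)=\sum_\gamma\E_{b,\rho}\big[\1_{\{\omega_s(\gamma(s))=0\}}W_s(\gamma,\omega+w^{(s,\infty)})\big],
\]
where $w$ is an independent $b$-particle through $(\gamma(s),s)$.

Making a vacant point $(x,s)$ occupied raises the quenched mean of $X_n$ by $(p_\bullet-p_\circ)P^\omega(X_s=x)g(x,s)$. We apply the Poisson perturbation formula \cite[Chapter 19]{LP}, and insert the additional particle one point at a time, backwards from time $n-1$. This gives
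\begin{equation}\label{e:russo}
\partial_\rho F(b,\rho)=(p_\bullet-p_\circ)\sum_{s=0}^{n-1}R_s(b,\rho).
\end{equation}

\subsection{Slow paths}

Fix $\rho_0$ as in Theorem~\ref{t:mod}. Put $\sigma=1$ if $v(\rho_0+)\le0$, and $\sigma=-1$ otherwise. Let $\delta\in(0,\frac1{20})$. By Lemma~\ref{l:blocks} there is a density $\rho^*$ with $\sigma(\rho^*-\rho_0)>0$ such that
\begin{equation}\label{e:star}
\P^{\rho^*}(\sigma X_M>\delta M)\ \text{decays faster than every power of }M.
\end{equation}
In the rest of this section and in Sections~\ref{s:interp} and~\ref{s:surgery}, $\rho$ lies in the neighbourhood
\[
I_\delta=\{\rho\colon|\rho-\rho_0|<\tfrac12(|\rho^*-\rho_0|\wedge\rho_0\wedge1)\}.
\]
A path is \emph{slow} if
\[
\sigma\big(\gamma(t')-\gamma(t)\big)\le\delta(t'-t)+4n^\delta\qquad\text{for all }t<t'.
\]

We write $A\lesssim B$ when the following holds. For all $\kappa,K>0$, if $\delta$ is small enough, then $A\le n^\kappa B+n^{-K}$ for all large $k$, uniformly in the other parameters. This relation is transitive, and it is preserved by sums of polynomially many terms.

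Let $a\in[0,1]$, and let $r$ be a time at distance at least $k^2/4$ from $k^2\Z$. Under $\P^{a,r}_{b,\rho}$, each particle of the $b$-cloud is, independently with probability $a$, translated by $2$ at all times after $r$. The restriction of this cloud to times $\le r$, or to times $>r$, has the same law as under $\P_{b,\rho}$.

\begin{lemma}\label{l:slow}
Under $\P_{b,\rho}$, or under $\P^{a,r}_{b,\rho}$ with $r<s$, the expected total weight $W_s$ of the paths that are not slow is negligible. This remains true after adding at most three pieces of independent $b$-particles through given points.
\end{lemma}

\begin{proof}
If $\gamma$ is not slow, then $\sigma(\gamma(t_2)-\gamma(t_1))>\delta(t_2-t_1)+n^\delta$ for some $t_1<t_2$ in one of the intervals $[0,r]$, $[r+1,s]$, $[s,n-1]$. (Without a translation, use $[0,s]$ and $[s,n-1]$.) In particular $t_2-t_1>n^\delta$. Up to a polynomial factor, it suffices to bound the probability that the walker, or the dual chain, makes such an increment from a given point.

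This event is monotone in the environment. By Proposition~\ref{p:dom} we may replace the cloud by the $0$-cloud of density $\rho^*$, and then \eqref{e:star} applies to both chains. If $\sigma=-1$, additional pieces lower the probability. If $\sigma=1$, we complete them to whole trajectories and use \eqref{e:mecke}.
\end{proof}

\section{Proof of Theorems~\ref{t:main} and~\ref{t:mod}: Interpolation}\label{s:interp}

\subsection{Comparison of pivotal weights}

A function is \emph{admissible} if it has the form
\[
G(\omega)=\sum_{\gamma\in\Gamma}W_s(\gamma,\omega+\omega_0),
\]
where $\Gamma$ is a set of slow paths and $\omega_0$ is a deterministic set of occupied points. Note that $0\le G\le4n$. The following two lemmas are proved in Section~\ref{s:surgery}.

\begin{lemma}\label{l:shift}
If $G$ is admissible, then $\E^{a,r}_{b,\rho}[G]\lesssim\E_{b,\rho}[G]$.
\end{lemma}

\begin{lemma}\label{l:half}
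Let $G$ be admissible, let $0\le t\le n$, and let $w$ be an independent $b$-particle through $(y,t)$. Under $\P_{b,\rho}$,
\[
\E[G(\omega)]\lesssim\E[G(\omega+w^{(t,\infty)})],\qquad \E[G(\omega)]\lesssim\E[G(\omega+w^{(-\infty,t)})].
\]
The first bound also holds if $G$ is multiplied by the indicator that a given site is vacant at time $t$.
\end{lemma}

\begin{corollary}\label{c:piece}
With $G$ and $w$ as above, $\E[G(\omega+w^I)]\lesssim\E[G(\omega)]$ for every time interval $I\ni t$.
\end{corollary}

\begin{proof}
Condition on $w^I$ and include it in $\omega_0$. Applying Lemma~\ref{l:half} at each end of $I$ bounds the left-hand side by $\E[G(\omega+w)]$. Now use \eqref{e:mecke}.
\end{proof}

\begin{lemma}\label{l:PiR}
We have $\sum_{s\ge k^2/4}\Pi_s(b,\rho)\lesssim\partial_\rho F(b,\rho)$.
\end{lemma}

\begin{proof}
Outside a negligible event, no site carries more than $N=\log n/\sqrt{\log\log n}$ particles at any time in $[0,n]$. At a step without long jumps, at most $3N$ particles can then reach the walker's next position. The conditional probability that they all avoid it is at least $c^{N}=n^{-o(1)}$. So the probability that the walker sees no vacant site during $[s-n^\delta,s)$ is negligible, and so is the expected weight $W_s$ of the paths with this property.

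For any other path, let $s'$ be the last time up to $s$ at which it is on a vacant site. With $\xi_t=\gamma(t+1)-\gamma(t)$,
\[
\frac{W_s(\gamma,\omega)}{W_{s'}(\gamma,\omega)}=\prod_{t=s'}^{s-1}\frac{P_{\gamma(t),t}(\xi_t)}{P_{\gamma(t+1),t+1}(\xi_t)}\le C,
\]
because every factor with $t>s'$ involves two occupied points and equals $1$. Therefore
\[
\Pi_s\le C\sum_{s-n^\delta\le s'\le s}\ \sum_\gamma\E\big[\1_{\{\omega_{s'}(\gamma(s'))=0\}}W_{s'}(\gamma,\omega)\big]+\text{negligible}.
\]
Restrict to slow paths by Lemma~\ref{l:slow}, and apply Lemma~\ref{l:half} for each value of $\gamma(s')$. This shows that the inner sum is $\lesssim R_{s'}$. Sum over $s$ and use \eqref{e:russo}.
\end{proof}

\subsection{One batch of long jumps}

Let $b^{j,\beta}$ be the vector $b$ with $b_j$ replaced by $\beta$. Put
\[
T_j=\Z\cap[jk^2+\tfrac14k^2,\ jk^2+\tfrac34k^2],\qquad \theta(\ell)=\min\{\ell^{-1/2},k/\ell\}.
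\]
The next proposition says that a full batch acts like a translation by $2$. We omit $\rho$ from the notation.

\begin{proposition}\label{p:batch}
For all $b$ and $j$,
\[
2-\big[F(b^{j,1})-F(b^{j,0})\big]\lesssim\frac1{k^2}\sum_{r\in T_j}\Big(\Pi_r(b^{j,0})+\sum_{s>r}\theta(s-r)\int_0^1\Pi_s(b^{j,\beta})\,d\beta\Big).
\]
\end{proposition}

\begin{proof}
Fix an integer $t\in[jk^2+k^2/3,\,jk^2+k^2/2]$. Let $\tau$ be the first time $r\ge t$ with $X_{r+1}=X_r+1$. The probability that $\tau>t+\log^2n$ is negligible. For $t\le r\le t+\log^2n$ define
\[
f_r(a)=\E^{a,r}_{b^{j,1-a}}\big[\1_{\{\tau=r\}}X_n\big],\qquad f=\sum_rf_r .
\]
As $a$ grows, the batch is switched off and the translation is switched on.

\medskip\noindent\emph{The endpoints.}
Clearly $f(0)=F(b^{j,1})+\text{negligible}$. At $a=1$, subtract $2$ from all positions after time $r$. The cloud becomes a $b^{j,0}$-cloud, and the right step of the walker at time $r$ becomes a left step. Hence
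\[
f_r(1)=\E_{b^{j,0}}\big[\1_{\{\tau=r\}}\big(X_n+2-g(X_r,r)\big)\big].
\]
It follows that
\begin{equation}\label{e:ends}
2-\big[F(b^{j,1})-F(b^{j,0})\big]\le\sum_r\Big(\Pi_r(b^{j,0})+\int_0^1|f_r'(a)|\,da\Big)+\text{negligible}.
\end{equation}

\noindent\emph{The derivative.}
Let $\rho\nu_a$ be the intensity of the cloud in the definition of $f_r(a)$, and let $\Psi(\omega)$ be the quenched mean of $\1_{\{\tau=r\}}X_n$. The $\nu_a$-law of $w^{\le r}=w^{(-\infty,r]}$ does not depend on $a$. So the perturbation formula and a telescoping sum give
\begin{equation}\label{e:der}
f_r'(a)=\rho\sum_{s>r}\int\partial_a\nu_a(dw)\ \E\big[\Psi(\omega+w^{\le r}+w^{\ge s})-\Psi(\omega+w^{\le r}+w^{>s})\big].
\end{equation}
The difference in brackets depends on $w$ only through $(w^{\le r},w^{\ge s})$. It lies between $0$ and
\[
\sum_{\gamma\colon\gamma(s)=w(s)}W_s(\gamma,\omega+w^{\le r}+w^{\ge s}).
\]
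We therefore project $\partial_a\nu_a$ onto $(w^{\le r},w^{\ge s})$ before taking absolute values.

Write $\delta_z$ for a unit mass at $z$. The translation has law $A_a=(1-a)\delta_0+a\delta_2$. The long jump at time $e_j$ has a law $B_a$ with $\partial_aB_a=\frac4{k+1}(\delta_0-\mathrm{Unif}\{1,\dots,k\})$. There are two cases.
\begin{itemize}
\item If $s\ge e_j$, only the law of $w(s)-w(r)$ depends on $a$. It is the convolution of $H_{s-r}$, $A_a*B_a$ and a probability measure not depending on $a$. The signed measure $\partial_a(A_a*B_a)$ has mass $0$ and mean $0$, and its absolute value has second moment at most $Ck$. By \eqref{e:heat}, the derivative of the law of $w(s)-w(r)$ has $\ell^1$-norm at most $Ck/(s-r)$. This is at most $C\theta(s-r)$, since $s-r\ge k^2/4$.
\item If $s<e_j$, there are two terms. Differentiating $A_a$ gives a kernel for $w(s)-w(r)$ of $\ell^1$-norm at most $C(s-r)^{-1/2}=C\theta(s-r)$. Differentiating $B_a$ gives a factor at most $8/k\le8\theta(s-r)$, and changes the law of the increment ending at $e_j$.
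\end{itemize}
In both cases, the total variation of the projected measure is bounded by a sum over $x=w(s)$ of measures of mass at most $C\theta(s-r)$. Each of them is a mixture of configurations made of at most three pieces of $b^{j,1-a}$-particles:
\begin{itemize}
\item the past of a particle through some point $(y,r)$;
\item the future of a particle through $(x,s)$, possibly stopped at time $e_j-1$;
\item if it is stopped, the future of a particle through some point $(z,e_j)$, where $z$ may depend on the preceding piece.
\end{itemize}
By Lemma~\ref{l:slow}, summed over the possible values of $z$, we may restrict to slow paths. Conditioning on the pieces, Lemma~\ref{l:shift} removes the partial translation of the cloud. Corollary~\ref{c:piece} then removes the pieces, the last one first. Summing over $x$, we obtain
\[
|f_r'(a)|\lesssim\sum_{s>r}\theta(s-r)\,\Pi_s(b^{j,1-a}).
\]
Insert this into \eqref{e:ends} and average over $t$. Each $r$ occurs for at most $1+\log^2n$ values of $t$, which proves the claim.
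\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{t:mod}]
For $\lambda\in[0,\frac14]$, let $b_0,\dots,b_{J-1}$ be independent with law
\[
(\tfrac12-\lambda)\,\delta_0+\tfrac12\,\mathrm{Unif}[0,1]+\lambda\,\delta_1 .
\]
Write $\langle\cdot\rangle$ for the average over $b$, and put $\Phi(\lambda,\rho)=\langle F(b,\rho)\rangle$. Then
\[
\partial_\lambda\Phi=\sum_j\big\langle F(b^{j,1},\rho)-F(b^{j,0},\rho)\big\rangle .
\]
The choice of the law ensures that $\langle\Pi_s(b^{j,0})\rangle\le4\langle\Pi_s(b)\rangle$ and $\langle\int_0^1\Pi_s(b^{j,\beta})\,d\beta\rangle\le2\langle\Pi_s(b)\rangle$. Moreover $\sum_{\ell\le n}\theta(\ell)\le Ck\log n$. Proposition~\ref{p:batch} and Lemma~\ref{l:PiR} now give
\[
2J-\partial_\lambda\Phi\lesssim k^{-1}\sum_{s\ge k^2/4}\langle\Pi_s(b,\rho)\rangle\lesssim k^{-1}\partial_\rho\Phi .
\]
Fix a small $\kappa>0$, and then $\delta$ small enough. With $\Lambda=n^\kappa/k$, for all large $k$ and all $\rho\in I_\delta$,
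\[
\partial_\lambda\Phi+\Lambda\,\partial_\rho\Phi\ge2J-1 .
\]
If $[\rho,\rho+\Lambda/4]\subset I_\delta$, we integrate along $\lambda\mapsto(\lambda,\rho+\Lambda\lambda)$ and use Proposition~\ref{p:dom} at both ends. The result is
\[
m_n(\rho+\Lambda/4+\eps_k)-m_n(\rho-\eps_k)\ge J/2-1 .
\]
Since $n^{-1/10}=1/k$, Lemma~\ref{l:blocks} turns this into
\[
v(\rho+\Lambda/4+\eps_k+2/k)-v(\rho-\eps_k-2/k)\ge\frac1{2k^2}-\frac C{k^5}\ge\frac1{3k^2}.
\]
The two densities differ by less than $\Lambda=k^{10\kappa-1}$. Given $\rho<\rho'$ close enough to $\rho_0$, take the smallest $k$ with $k^{10\kappa-1}\le\rho'-\rho$. By monotonicity,
\[
v(\rho')-v(\rho)\ge c\,(\rho'-\rho)^{2/(1-10\kappa)} .
\]
As $\kappa$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $v(\rho_c+)>0$, the first bound is trivial. Otherwise Theorem~\ref{t:mod} applies at $\rho_c$, with $\kappa/2$ in place of $\kappa$. Use it for $\rho_c+\eps/2$ and $\rho_c+\eps$, and recall that $v(\rho_c+\eps/2)\ge0$. The second bound is obtained in the same way, according to whether $v(\rho_c-)<0$ or $v(\rho_c-)=0$.
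\end{proof}

\section{Proof of Lemmas~\ref{l:shift} and~\ref{l:half}: Surgery}\label{s:surgery}

Both proofs move particles while a slow path cannot see them. Moving a particle by a bounded amount over $S$ steps costs entropy of order $1/S$. Slowness makes the sum of these costs a small multiple of $\log n$.

\subsection{Two tools}

Let $0\le G\le4n$. Let $\mathcal L\ge0$ satisfy $\E[\mathcal L^p]\le n^{C_p\delta}$ for each integer $p\ge2$ and all large $k$. By H\"older's inequality, $\E[\mathcal LG]\le n^{C_p\delta}(4n)^{1/p}\E[G]^{1-1/p}$. Choosing first $p$ large and then $\delta$ small, we get
\begin{equation}\label{e:holder}
\E[\mathcal LG]\lesssim\E[G].
\end{equation}

For $40\le d\le L/2$ define
\[
S(d)=\begin{cases}\lfloor d/4\rfloor,&d\le n^{2\delta},\\ \lfloor d/(8\delta)\rfloor,&d>n^{2\delta}.\end{cases}
\]
Then $S(d)\ge d/5$, and for large $k$,
\begin{equation}\label{e:sumS}
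\sum_d1/S(d)\le C\delta\log n .
\end{equation}
These times have the following property.

\begin{quote}
{\bf (S)} Consider a particle that is within $d/10$ of $x+\sigma d$ at time $t$, and has no long jump within $k^2/5$ steps of $t$. Outside a negligible event, during $[t,t+S(d)]$ it stays at distance at least $d/4$ from every slow path with $\gamma(t)=x$. The same holds for $x-\sigma d$ and $[t-S(d),t]$.
\end{quote}

Indeed, in this time a slow path advances at most $d/4$ towards the particle, so it suffices that the particle moves at most $d/4$. This is automatic for $d\le n^{2\delta}$. For larger $d$, the short steps contribute more than $d/8$ with probability at most $Ce^{-c\delta d}$. Long jumps can occur only if $d\ge\delta k^2$. To contribute $d/8$ they must number at least $d/(8k)\ge\delta k/8$, which exceeds their mean number by a power of $k$.

\subsection{Removing a partial translation}

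\begin{proof}[Proof of Lemma~\ref{l:shift}]
By splitting $\Gamma$, we may assume that $\gamma(r)=x$ for all $\gamma\in\Gamma$. Let $\mu=\mu_b$, and let $\mu^+$ be its image under translation by $2$ after time $r$. The cloud is the union of independent Poisson processes with intensities $(1-a)\rho\mu$ and $a\rho\mu^+$. We transform each trajectory of the second process into one that is possible under $\mu$.

\medskip\noindent\emph{Regular trajectories.}
Let $40\le d\le L/2-40$ and $S=S(d)$. If $w(r)=x+\sigma d$, the \emph{window} of $w$ consists of the $S$ steps starting at time $r$. If $w(r+1)=x-\sigma d$, it consists of the $S$ steps ending at time $r+1$. These cases are disjoint. Let $Z$ be the sum of the short steps in the window, plus the translation by $2$. Call $w$ \emph{regular} if it has a window and $|Z|\le S/2$.

For such $w$, replace the short steps and the translation by $S$ short steps conditioned to have sum $Z$. Keep the long jumps. The image of the regular part of $\mu^+$ has density
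\[
\psi_1=H_S(Z-2)/H_S(Z)
\]
with respect to $\mu$, on the set of trajectories that have a window whose short steps have sum $Z\in[-S/2,S/2]$. We put $\psi_1=0$ elsewhere. The remaining trajectories have bounded $\mu$-measure. By \eqref{e:ratio} and \eqref{e:sumS},
\begin{equation}\label{e:psi1}
\psi_1\le C,\qquad\int(\psi_1-1)^2\,d\mu\le C\delta\log n .
\end{equation}
By (S), outside a negligible event these replacements do not change $G$.

\medskip\noindent\emph{Other trajectories.}
Lift $w$ to $\Z$ with $|w(r)-x|\le L/2$, and put $\zeta(t)=w(t)-t$. Near time $r$ the increments of $\zeta$ lie in $\{0,-1,-2\}$, except that $\zeta(r+1)-\zeta(r)\in\{0,1,2\}$. Let $K$ be the maximal time interval containing $r$ on which $|\zeta-\zeta(r)|\le4$. Its length has an exponential tail up to $k^2/5$. We delete the trajectories with $|K|>k^2/5$, whose total measure is negligible.

Let $z$ be the point of $[\zeta(r),\zeta(r+1)]$ closest to $x-r$. On $K$, replace $\zeta(t)$ by $\max\{\zeta(t),z\}$ for $t\le r$ and by $\min\{\zeta(t),z\}$ for $t>r$. The resulting trajectory $w'$ has short steps in $\{-1,0,1\}$.

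We claim that this lowers $W_s(\gamma,\cdot)$ by at most a constant factor $C_0\ge1$, for every path with $\gamma(r)=x$. The function $\gamma(t)-t$ is non-increasing. Suppose that $w$ met $\gamma$ at a modified time $t\le r$. Then $z>\zeta(t)\ge\max\{\zeta(r),x-r\}$, which contradicts the choice of $z$. The case $t>r$ is symmetric. So no meeting is lost. New meetings lie on the line $\gamma(t)-t=z$, along which $\gamma$ steps to the right. Except at the first and last times on this line, the corresponding factors in \eqref{e:W} are probabilities of right steps, and these increase with occupation. This proves the claim.

Let $\psi_2$ be the density with respect to $\mu$ of the image of these trajectories. Let $\ell(w')\le|K|$ be the length of the time interval around $r$ on which $w'(t)-t=z$. A preimage of $w'$ is determined by at most two times of decrease of $\zeta$ on each side of $r$ in this interval. Its steps differ from those of $w'$ in a bounded number of places. Hence $\psi_2(w')\le C(1+\ell(w'))^4$. A trajectory with a window, at distance $d$, fails to be regular with probability at most $Ce^{-cd}$. The Cauchy--Schwarz inequality, applied site by site, gives
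\begin{equation}\label{e:psi2}
\int\psi_2^p\,d\mu\le C_p\int_{\{w\text{ not regular, not deleted}\}}|K|^{4(p-1)}\,d\mu^+\le C_p,\qquad p\ge1 .
\end{equation}

\noindent\emph{Change of measure.}
Let $\omega'$ be the transformed cloud, and let $N$ be the number of trajectories of the second kind, a Poisson variable of bounded mean. Then
\[
\E^{a,r}_{b,\rho}[G]\le\E[C_0^NG(\omega')]+\text{negligible}\le C\,\E_{b,\rho}[\mathcal LG]+\text{negligible}.
\]
Here $\mathcal L$ is the density, with respect to $\P_{b,\rho}$, of the Poisson process with intensity $\rho\psi\mu$, where $\psi=1+a(\psi_1+C_0\psi_2-1)$. By \eqref{e:psi1} and \eqref{e:psi2},
\[
\log\E_{b,\rho}[\mathcal L^p]=\rho\int\big(\psi^p-1-p(\psi-1)\big)\,d\mu\le C_p\delta\log n .
\]
The lemma follows from \eqref{e:holder}.
\end{proof}

\subsection{Hiding half a trajectory}

\begin{proof}[Proof of Lemma~\ref{l:half}]
We prove the first bound. The second is obtained by applying the same argument after the map $(x,t)\mapsto(-x,-t)$, which preserves slowness and the form of the particle dynamics. Put
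\[
u=\lceil\log^{5/3}n\rceil,\qquad D=\lceil\log^{5/4}n\rceil,\qquad t'=t+u .
\]
We may assume that $\gamma(t')=x$ for all $\gamma\in\Gamma$. We may also assume that $|y-x|\le5n$ for a suitable lift of $y$, since otherwise $w$ meets no path.

\medskip\noindent\emph{Step 1: moving away from the path.}
Let $Y$ be the set of the $D$ sites whose distance from $y$ lies in $(2D,3D]$, on the side of $y$ opposite to $x$ (either side if $y=x$). For $z\in Y$, consider the event that $w(t')=z$ and $w$ has no long jump in $(t,t'+k^2]$. By \eqref{e:llt}, its probability is at least $cu^{-1/2}e^{-CD^2/u}\ge e^{-C\log^{5/6}n}$.

Given this event, $w^{(t,t']}$ is a bridge, independent of the later part $B_z$ of $w$. By \eqref{e:bridge}, the bridge meets any given path at most $C\sqrt u$ times on average. Each meeting changes the weight by a bounded factor. Jensen's inequality, applied for each $\gamma$ and $\omega$, gives
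\begin{equation}\label{e:jensen}
\E[G(\omega+w^{(t,\infty)})]\ge e^{-C\log^{5/6}n}\sum_{z\in Y}\E[G(\omega+B_z)].
\end{equation}
An indicator concerning time $t$ is not affected by this step. In the next steps we use only that $G\in[0,4n]$ depends on the environment along slow paths through $(x,t')$.

\medskip\noindent\emph{Step 2: reduction to a change of starting points.}
Call a particle \emph{quiet} if it has no long jump in $(t'-k^2,t'+k^2]$, and condition on all other particles. The positions $\eta$ of the quiet particles at time $t'$ form a Poisson field of density $\rho'\in[\rho/2,\rho]$. Given $\eta$, their pasts and futures are independent. Write $\bar G(\eta^-,\eta^+)$ for the mean of $G$ when the pasts are run from $\eta^-$ and the futures from $\eta^+$. We only use configurations that agree at $x$.

We claim that for $z\in Y$, and for $\eta$ outside a negligible set,
\begin{align}
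\bar G(\eta,\eta)&\lesssim\bar G(\eta,\eta+\delta_z)&&\text{if }\sigma(z-x)>0,\label{e:far1}\\
\bar G(\eta+\delta_z,\eta+\delta_z)&\lesssim\bar G(\eta,\eta+\delta_z)&&\text{if }\sigma(z-x)<0.\label{e:far2}
\end{align}
The right-hand sides average to $\E[G(\omega+B_z)]$. In the first case, \eqref{e:jensen} finishes the proof. In the second case it does so too, because the Mecke formula gives
\[
\rho'\sum_{z\in Y}\E[\bar G(\eta+\delta_z,\eta+\delta_z)]=\E[\eta(Y)\bar G(\eta,\eta)]\ge\E[\bar G(\eta,\eta)]-4ne^{-\rho'D}.
\]

\noindent\emph{Step 3: passing the extra particle outwards.}
Let $z_0=z$. Let $z_1,z_2,\dots$ be the successive sites occupied by $\eta$ beyond $z$, moving away from $x$. Stop at the first $z_M$ with $|z_M-x|>6n$. Put
\[
\Delta_i=|z_i-z_{i-1}|,\qquad S_i=S(|z_{i-1}-x|),\qquad B=\log^{21/20}n .
\]
The gaps $\Delta_i$ are independent and geometric, so outside a negligible event they are all at most $B$. For small $c$ we have $\E\exp(c\min\{\Delta_1,B\}^2/B)\le1+C/B$. Hence the squares of $m$ consecutive gaps sum to at most $Cm+B^2$, again outside a negligible event. Apply this to the indices with $|z_{i-1}-x|\in[m,2m)$, for dyadic $m\ge D$. We obtain
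\begin{equation}\label{e:gaps}
\sum_{i=1}^M\Delta_i^2/S_i\le C\delta\log n+CB^2/D\le C'\delta\log n .
\end{equation}

Consider the futures in \eqref{e:far1}, and the pasts in \eqref{e:far2}. A particle at $z_M$ cannot reach a path, so we ignore it in $\eta+\delta_z$. The two systems then differ only in $M$ particles. These start from $z_0,\dots,z_{M-1}$ in one system and from $z_1,\dots,z_M$ in the other.

By (S), erasing the first $S_i$ steps of the $i$-th particle does not change $G$ in either system, outside a negligible event. Condition on the long jumps. The remaining parts of the trajectories then have likelihood ratio
\[
\mathcal L=\prod_{i=1}^M\frac{H_{S_i}(Z_i\pm\Delta_i)}{H_{S_i}(Z_i)}.
\]
Here the $Z_i$ are the sums of the erased short steps in the system on the right-hand side, and they are independent. Since $S_i\ge cD$ and $\Delta_i\le S_i/4$, the event that $|Z_i|>S_i/2$ for some $i$ is negligible under both laws. By \eqref{e:moment} and \eqref{e:gaps}, the $p$-th moment of $\mathcal L$ on the complementary event is at most $n^{C_p\delta}$. Now \eqref{e:holder} yields \eqref{e:far1} and \eqref{e:far2}.
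\end{proof}

\section{Proof of Proposition~\ref{p:dom}: Domination}\label{s:dom}

We treat both statements together. Write $\eps=\eps_k$. Let $U$ be the cloud of higher density and $Y$ the cloud of lower density. One of them is the $b$-cloud, and the other has no long jumps. Each has Poisson occupation numbers, so we may ignore the event that some site carries more than $\log n$ particles, before or after the long jumps.

Let $U_j,Y_j$ be the configurations at time $jk^2$, and let $D_j=U_j-Y_j$. We take $D_0$ to be a Poisson field of density $\eps$, independent of $Y_0$. Put $\chi_x(y)=(1-|y-x|/k)^+$. Call $j$ \emph{good} if $D_j\ge0$ and
\begin{equation}\label{e:good}
|D_j(\chi_x)-\eps k|\le\eps k/2\qquad\text{for all }x .
\end{equation}
After the first index that is not good, we let the clouds evolve independently.

\subsection{One time window}

Let $j$ be good. Attach each particle of $Y$ to its own particle of $U$ at the same site, its \emph{carrier}, and let it copy the carrier's short steps. The other particles of $U$ are \emph{free}. By \eqref{e:good}, $c\eps\le D_j*H_\ell\le C\eps$ for $k^2/3\le\ell\le k^2$. So by Lemma~\ref{l:slt}, after $\ell$ steps the free particles contain a Poisson field of density $c\eps$, outside a negligible event.

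\medskip\noindent\emph{The long jumps belong to $Y$.}
Condition on the short steps of $Y$ in the window. The landing points of its long jumps are then dominated by a Poisson field of density $8k^{-1}\log n$, which is much smaller than $\eps$. We can therefore couple these jumps with the motion of the free particles so that each jump lands on a different free particle. This gives $D_{j+1}\ge0$ outside a negligible event.

\medskip\noindent\emph{The long jumps belong to $U$.}
At the start of the window, mark the particles of $U$ that will make a long jump at its end. Halfway through the window, the unmarked free particles contain a Poisson field of density $c\eps$. Outside a negligible event, every interval of length $9k\log n$ then contains at most $\log^3n$ marked carriers. Colour these carriers with $\lceil\log^3n\rceil$ colours, so that carriers of equal colour are more than $4k\log n$ apart. Split the Poisson field independently and uniformly among the colours, and call its particles \emph{helpers}.

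Condition on the trajectory of a marked carrier during the second half of the window. The expected number of its meetings with helpers of its colour is at least $c\eps k^2/\log^3n$. By \eqref{e:heat}, a helper that has met it meets it at most $Ck$ more times on average. So the number of such helpers that meet it is Poisson with mean at least $c\eps k/\log^3n=c\log^5n$. Outside a negligible event no particle moves more than $k\log n$ in this time, and then no helper meets two carriers of its own colour.

At the first meeting with an unused helper of the right colour, the particle of $Y$ switches to that helper. Switches do not anticipate future short steps. Hence the particles of $Y$ and the free particles still make independent short steps. Outside a negligible event all marked particles are free at the end of the window, and $D_{j+1}\ge0$.

\subsection{The density of free particles}

It remains to show that \eqref{e:good} persists. Fix $i\le J$ and $x$. For $j\le i$, let $u_j(z)$ be the mean of $\chi_x(w(ik^2))$ for a particle $w$ of $U$ located at $z$ at time $jk^2$. Define $y_j$ in the same way for $Y$. A tilde denotes the corresponding object just before the long jumps at time $jk^2$. Let $(V,\phi)$ be whichever of $(U,u)$ and $(Y,y)$ has long jumps. Then
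\[
D_i(\chi_x)=D_0(u_0)+Y_0(u_0-y_0)+\sum_{j=1}^i\big(M^1_j+M^2_j\pm M^3_j\big),
\]
where
\begin{align*}
M^1_j&=\tilde D_j(\tilde u_j)-D_{j-1}(u_{j-1}),\\
M^2_j&=\tilde Y_j(\tilde u_j-\tilde y_j)-Y_{j-1}(u_{j-1}-y_{j-1}),\\
M^3_j&=V_j(\phi_j)-\tilde V_j(\tilde\phi_j).
\end{align*}
Given the past up to a good index $j-1$, each of $M^1_j$ and $M^2_j$ is a sum of independent, centred, uniformly bounded variables. The same is true of $M^3_j$ if we also condition on the short steps of $V$ in the window.

For a random integer $\xi$ and a function $h$, the Cauchy--Schwarz inequality gives
\[
\E\big[(h(z+\xi)-h(z))^2\big]\le\sum_{z'}\E\big[|\xi|\1_{\{|\xi|\ge|z'-z|\}}\big]\,|\nabla h(z')|^2 .
\]
An interval of length $k$ contains at most $C\eps k$ free particles, by \eqref{e:good}. So the three conditional variances are at most
\begin{equation}\label{e:var}
C\eps k^2\|\nabla\tilde u_j\|_2^2,\qquad Ck^2\log n\,\|\nabla(\tilde u_j-\tilde y_j)\|_2^2,\qquad Ck\log n\,\|\nabla\phi_j\|_2^2 .
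\end{equation}

We sum these bounds in Fourier space. Let $\vartheta\in[-\pi,\pi]$ be a frequency of the torus, and let $m=i-j$. The transform of $\chi_x$ is at most $\hat\chi(\vartheta)=C\min\{k,(k\vartheta^2)^{-1}\}$ in modulus. The transforms of $u_j,y_j,\tilde u_j,\tilde y_j$ are at most $\hat\chi(\vartheta)e^{-cmk^2\vartheta^2}$. One batch multiplies a transform by a number in the unit disc within $2|\vartheta|$ of $1$. So for $\tilde u_j-\tilde y_j$ and $u_j-y_j$ there is an additional factor $2\min\{1,(m+1)|\vartheta|\}$. Summing over $m$, and writing $\int$ for the average over the frequencies, we get
\begin{align*}
k^2\sum_j\big(\|\nabla\tilde u_j\|_2^2+\|\nabla\phi_j\|_2^2\big)&\le C\int\hat\chi^2\,(1+k^2\vartheta^2)\le Ck,\\
\|u_0-y_0\|_2^2+k^2\sum_j\|\nabla(\tilde u_j-\tilde y_j)\|_2^2&\le C\int\hat\chi^2\,\big(\min\{1,k^{-4}\vartheta^{-2}\}+k^2\vartheta^4\big)\le C .
\end{align*}
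Thus the variances \eqref{e:var} sum to at most $C(\eps k+\log n)\le C\eps k$. The term $D_0(u_0)$ has mean $\eps k$ and variance at most $\eps k$. The term $Y_0(u_0-y_0)$ has mean $0$ and bounded variance.

Apply Bernstein's inequality to these two Poisson sums, and its martingale version to the three sums over $j$, stopped at the first index that is not good. Each of the five terms deviates from its mean by more than $\eps k/10$ with probability at most $2e^{-c\eps k}$. This is negligible. A union bound over $i$ and $x$ completes the proof. \qed

\section{Proof of Theorem~\ref{t:opt}: Change of density}\label{s:opt}

Let $t$ be a large integer. Put $\beta=\max\{\alpha,\frac12\}$ and $\eps=t^{-\beta/2}/\log t$. The event $A$ in \eqref{e:alpha} depends only on the environment in $[-t^\alpha,t^\alpha]\times[0,t]$. Up to a probability smaller than every power of $t$, only particles starting in $Q=[-2t^\beta\log t,\,2t^\beta\log t]$ visit this box.

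Changing the initial density in $Q$ from $\rho_c$ to $\rho_c\pm\eps$ has a likelihood ratio with second moment $\exp(\eps^2|Q\cap\Z|/\rho_c)\le C$. By the Cauchy--Schwarz inequality, $\P^{\rho_c\pm\eps}(A)$ is also smaller than every power of $t$.

Let $N=t^{10}$. A union bound over all starting points in $[-N,N]\times[0,N]$ gives $|m_N(\rho_c\pm\eps)|\le Nt^{\alpha-1}+1$. Since $2N^{-1/10}<\eps/2$, Lemma~\ref{l:blocks} yields
\[
|v(\rho_c\pm\eps/2)|\le2t^{\alpha-1}=\eps^{2(1-\alpha)/\beta+o(1)} .
\]
By monotonicity this extends to all small $\eps$. If $\alpha<\frac12$, the exponent exceeds $2$, which contradicts Theorem~\ref{t:main}. So $\beta=\alpha$, and the theorem follows. \qed

\appendix

\section{Heat kernel estimates}\label{a:kernel}

Let $|z|\le\frac78\ell$, and tilt the step law exponentially so that its mean is $z/\ell$. These tilted laws form a compact family of aperiodic laws. The local limit expansion \cite[Chapter VII]{Pe}, whose first correction vanishes at the mean, gives
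\begin{equation}\label{e:llt}
H_\ell(z)=\frac{e^{-\ell I(z/\ell)}}{\sqrt{2\pi\ell\,\Sigma(z/\ell)}}\,\big(1+O(1/\ell)\big).
\end{equation}
Here the rate function $I$ and the tilted variance $\Sigma>0$ are smooth, and $I(0)=I'(0)=0$. Hence, for $\ell\ge8$ and $|z|\le\frac34\ell$,
\begin{equation}\label{e:ratio}
|\log H_\ell(z\pm1)-\log H_\ell(z)|\le C(1+|z|)/\ell .
\end{equation}

Tilting does not change a bridge. For a bridge of length $\ell$ and displacement at most $\ell/2$, the same local limit theorem gives
\begin{equation}\label{e:bridge}
\sum_{i=1}^{\ell}\max_z\P(\text{the bridge is at $z$ at time }i)\le\sum_{i=1}^\ell\frac{C\sqrt\ell}{\sqrt{i(\ell-i+1)}}\le C\sqrt\ell .
\end{equation}

Finally, let $Z$ have law $H_\ell$, let $1\le|\Delta|\le\ell/4$, and put $R=H_\ell(Z+\Delta)/H_\ell(Z)$. Then
\begin{equation}\label{e:moment}
\E\big[R^p\1_{\{|Z|\le\ell/2\}}\big]\le\exp(C_p\Delta^2/\ell).
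\end{equation}
To see this, use $R^p\le1+p(R-1)+C_p(\log R)^2e^{p|\log R|}$. Since $\E[R]\le1$, the first two terms contribute at most $1+p\,\P(|Z|>\ell/2)\le1+C_p/\ell$. By \eqref{e:ratio}, $|\log R|\le C|\Delta|(|Z|+|\Delta|)/\ell$. As $Z/\sqrt\ell$ is subgaussian, the last term contributes at most $C_p(\Delta^2/\ell)e^{C_p\Delta^2/\ell}$.

\section{Finite-time approximation of the speed}\label{a:blocks}

We recall the soft local time construction; see \cite[Section 4]{PT} and \cite[Appendix A]{HHSST}. Let $Z_1,\dots,Z_m$ be independent points of a countable set $E$, with laws $g_1,\dots,g_m$. They can be realised as the first coordinates of those points of a unit-rate Poisson process on $E\times\mathbb R_+$ that lie on or below the graph of $\sum_i\xi_ig_i$. Here the $\xi_i$ are independent exponential variables of mean $1$.

\begin{lemma}\label{l:slt}
Let independent particles start from a configuration $\eta$ with $r_1\le\eta*H_\ell\le r_2$ on a finite set $Q$, and let $0<\theta\le r_1$. Their configuration after $\ell$ steps can be coupled to lie, on $Q$, between Poisson fields of densities $r_1-\theta$ and $r_2+\theta$, with probability at least $1-2|Q|\exp(-c\theta^2\sqrt\ell/r_2)$.
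\end{lemma}

\begin{proof}
At a site $z$, the variable $\sum_i\xi_ig_i(z)$ has mean $\eta*H_\ell(z)$, and its coefficients are at most $C/\sqrt\ell$. Apply Bernstein's inequality and a union bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:blocks}]
Let $N^2\le M\le N^4$, $\theta=N^{-1/10}$ and $\ell=\lceil\sqrt N\rceil$. Outside an event of probability $e^{-N^c}$, the configuration $\eta$ at each time $jN\le M$ satisfies $|\eta*H_\ell-\rho|\le\theta/2$ on $[-3M,3M]$.

By Lemma~\ref{l:slt}, the configuration at time $jN+\ell$ is then dominated on this interval, up to an error of the same order, by a Poisson field of density $\rho+\theta$. This field is independent of the past up to time $jN$. Run a cloud from it, and start a second walker in that cloud at $(X_{jN}+\ell,\,jN+\ell)$. The monotone coupling gives $X_{(j+1)N}-X_{jN}\le2\ell+X^{(j)}$, where the $X^{(j)}$ are independent copies of $X_N$ under $\P^{\rho+\theta}$. Thus, with probability at least $1-e^{-N^c}$,
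\begin{equation}\label{e:iid}
X_M\le N+\sum_{j<\lfloor M/N\rfloor}\big(2\ell+X^{(j)}\big).
\end{equation}
In particular,
\[
m_M(\rho)/M\le m_N(\rho+\theta)/N+C/\sqrt N .
\]
The symmetric lower bounds hold with $\rho-\theta$. Iterating along $N,N^2,N^4,\dots$ reaches every $M\ge N^2$, with a total change of density at most $2\theta$. This proves \eqref{e:blocks}.

For the last assertion take $N=\lfloor\sqrt M\rfloor$. By \eqref{e:blocks}, $m_N(\rho+\theta)/N\le v(\rho')+o(1)$. Now apply Hoeffding's inequality in \eqref{e:iid}. The lower deviation is treated in the same way.
\end{proof}

\end{document}
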